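# Positive solutions for Q3 and completeness of the solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all positive solutions of the lattice equation Q3. For $\delta^2<0$, where $u$ is proportional to $\sinh x$, these are the real solutions for which $x$ grows along each edge by more than the lattice parameter. Nothing is assumed at infinity. Every positive solution is a sum of four ratios of explicit determinants, built from two Pick functions and a non-negative $2\times2$ matrix, and every such expression is a positive solution. The regular $N$-soliton solutions of Atkinson, Hietarinta and Nijhoff are a special case. They are also complete: on an $n\times m$ rectangle every positive solution coincides exactly with a regular $N$-soliton solution, where $N=\lfloor (n+m-1)/2\rfloor$. For even $n+m$ this number cannot be lowered.

## 1. Introduction

Partial difference equations with soliton solutions go back to Hirota [1] and to the direct linearisation approach [2]. Their multidimensional consistency was made the basis of a classification by Adler, Bobenko and Suris [3]. The resulting list is headed by the elliptic equation Q4, followed by its trigonometric degeneration Q3.

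We consider Q3 in the parametrisation of [4],

$$
P(u\hat u+\tilde u\hat{\tilde u})-Q(u\tilde u+\hat u\hat{\tilde u})-(p^2-q^2)(\hat u\tilde u+u\hat{\tilde u})=\delta^2\,\frac{p^2-q^2}{4PQ},\tag{1.1}
$$

where $u=u_{nm}$, $\tilde u=u_{n+1,m}$, $\hat u=u_{n,m+1}$, $\hat{\tilde u}=u_{n+1,m+1}$, and

$$
P^2=(p^2-a^2)(p^2-b^2),\qquad Q^2=(q^2-a^2)(q^2-b^2).
$$

Throughout, $0<a<b<\min(p,q)$, $p\ne q$ and $P,Q>0$. The constant $\delta^2$ is real and may have either sign; the two signs are real forms of one equation, related by $u\to iu$. The equation is unchanged by

$$
(a^2,b^2,p^2,q^2)\ \to\ (a^2+S,\ b^2+S,\ p^2+S,\ q^2+S),\tag{1.2}
$$

so $S$ is a free parameter of the solutions.

Atkinson, Hietarinta and Nijhoff [4] found $N$-soliton solutions of (1.1) as four-term combinations of ratios of tau-functions; see also [5, 6]. These have been extended to elliptic and more general backgrounds [7, 8] and to multiple-pole and rational solutions [9, 10]. Such formulae produce special families of solutions. The initial value problem was treated by Butler through inverse scattering, for complex data with an exponentially decaying potential [11] and for real data whose potential has a finite first moment [12]. In both cases the solution must approach plane waves at the ends of the initial staircase.

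In this paper we replace the conditions at infinity by a sign condition, called positivity, and prove two results.

- Theorem 1 gives all positive solutions by a four-term determinant formula containing two functional parameters. For $\delta^2\le0$ positivity amounts to one inequality on each edge, so the initial increments may be periodic, random or unbounded.
- Theorem 2 shows that on any finite rectangle every positive solution is exactly one of the regular soliton solutions of [4], and it determines how many solitons are needed.

Several ingredients come from earlier work. The link between Q3 and the linear problem of lattice KdV is in [5] and, in the form we use, in Sun, Zhang and Nijhoff [13]. The recurrence along a staircase is that of [11, 12]. For the continuous KdV equation, the use of Weyl functions as data and the approximation by reflectionless potentials go back to Marchenko and Kotani [14–16]. Our lattice steps are those of the classical Schur–Nevanlinna algorithm, and the wave function is characterised in the manner of Krichever [17]. Non-decaying solutions of the discrete KdV equation were constructed by a different method in [18].

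Section 2 introduces the linear problem and positivity. Section 3 describes the solitons and the wave function that generalises them. The two theorems are proved in Sections 4 and 5, with some auxiliary facts deferred to the Appendix.

## 2. The basic lattice equations

### 2.1 Q3 and the linear problem

To an edge in the $n$-direction we attach

$$
K^a=P\tilde u-(p^2-a^2)u,\qquad K^b=P\tilde u-(p^2-b^2)u,\qquad H=\frac{K^aK^b+\delta^2/4}{P},\tag{2.1}
$$

and similarly, with $q,Q,\hat u$, to an edge in the $m$-direction. Let $\mathcal Q$ be the left side of (1.1) minus the right side. Expanding, with $P^2-Q^2=(p^2-q^2)(p^2+q^2-a^2-b^2)$, gives

$$
\big[P\tilde u-Q\hat u-(p^2-q^2)u\big]\big[Q\hat{\tilde u}-Pu+(p^2-q^2)\tilde u\big]=Q\mathcal Q+(p^2-q^2)H,\tag{2.2}
$$

where $H$ belongs to the edge $(u,\tilde u)$.

The linear problem of lattice KdV, with a nowhere vanishing potential $V$ independent of $\lambda$, is

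$$
\hat{\tilde\psi}=V\tilde\psi-(p^2-\lambda)\psi=V\hat\psi-(q^2-\lambda)\psi.\tag{2.3}
$$

It implies $V(\tilde\psi-\hat\psi)=(p^2-q^2)\psi$. The following lemma is known in substance [5, 13].

**Lemma 1.** *Let $\phi$ and $\chi$ be $\mathbb R^2$-valued solutions of (2.3) with $\lambda=a^2$ and $\lambda=b^2$ respectively. Put $Z=P^nQ^m$ and*

$$
u=\frac{\tilde\phi\cdot\chi-\phi\cdot\tilde\chi}{(a^2-b^2)Z},\qquad U=\frac{\phi\cdot\chi}{Z},\qquad \delta^2=4\det(\phi,\tilde\phi)\det(\chi,\tilde\chi)\big|_{n=m=0}.\tag{2.4}
$$

*Then $u$ solves (1.1), and*

$$
\tilde\phi\cdot\chi=ZK^a,\qquad \phi\cdot\tilde\chi=ZK^b,\qquad U\tilde U=H,\tag{2.5}
$$

*with the same relations in the $m$-direction. Moreover $\partial\mathcal Q/\partial\hat u=-V\tilde U$ and $\partial\mathcal Q/\partial\tilde u=V\hat U$.*

*Proof.* The quantity $W=\tilde\phi\cdot\chi-\phi\cdot\tilde\chi$ and the two determinants in (2.4) are unchanged if tildes are replaced by hats. Equation (2.3) therefore gives

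$$
\tilde W=(p^2-b^2)\,\tilde\phi\cdot\chi-(p^2-a^2)\,\phi\cdot\tilde\chi ,
$$

and the first two relations in (2.5) follow. By (2.3) the product of the two determinants is $Z^2\delta^2/4$ at every site. It also equals $(\phi\cdot\chi)(\tilde\phi\cdot\tilde\chi)-(\tilde\phi\cdot\chi)(\phi\cdot\tilde\chi)$, which gives $U\tilde U=H$.

Now take the scalar product of $V\tilde\phi=\hat{\tilde\phi}+(p^2-a^2)\phi$ with $\tilde\chi$, and that of $V(\tilde\phi-\hat\phi)=(p^2-q^2)\phi$ with $\chi$. This shows that the second bracket in (2.2) is $V\tilde U$ and the first is $(p^2-q^2)U/V$. Hence $\mathcal Q=0$. The second bracket is $-\partial\mathcal Q/\partial\hat u$, and the other derivative follows by symmetry. ∎

If $U$ never vanishes, (1.1) can thus be solved uniquely for $\hat u$ and for $\tilde u$. Consequently, any solution that agrees with $u$ on an increasing path between opposite corners of a rectangle agrees with $u$ on the whole rectangle. We call this the *uniqueness property*.

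### 2.2 Data on a staircase

A *staircase* is a sequence of sites $s_j$, $j\in\mathbb Z$, with steps $(1,0)$ and $(0,1)$, each occurring infinitely often in both directions. We normalise $s_0=(0,0)$. Let $u_j,Z_j$ refer to the site $s_j$, and let $p_j\in\{p,q\}$, $P_j\in\{P,Q\}$, $K^a_j,K^b_j,H_j$ refer to the edge from $s_j$ to $s_{j+1}$.

Real data are called *monotone* if $K^a,K^b,H>0$ on every edge. For $\delta^2<0$ this has a simple meaning. Put

$$
u=\frac{|\delta|}{b^2-a^2}\sinh x,\qquad \theta_p=\tfrac12\log\frac{p^2-a^2}{p^2-b^2}.
$$

The zeros of $H$ are then $\tilde x=x\pm\theta_p$, and monotonicity is the condition

$$
\tilde x-x>\theta_p,\qquad \hat x-x>\theta_q.\tag{2.6}
$$

Given monotone data on a staircase, choose $U_0>0$ and define $U_j$ and $V_j$ by

$$
U_jU_{j+1}=H_j,\qquad V_jU_j=P_ju_{j+1}-P_{j-1}u_{j-1}+(p_{j-1}^2-p_j^2)u_j .
$$

Consider the recurrence

$$
y_{j+1}=V_jy_j-(p_{j-1}^2-\lambda)y_{j-1}.\tag{2.7}
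$$

The *kernel* $G(i,j)$ of the data is the function that solves (2.7) in $i$ with $\lambda=a^2$, solves it in $j$ with $\lambda=b^2$, and satisfies

$$
\mathcal G_j:=\begin{pmatrix}G(j,j)&G(j,j+1)\\ G(j+1,j)&G(j+1,j+1)\end{pmatrix}=Z_j\begin{pmatrix}U_j&K^b_j\\K^a_j&P_jU_{j+1}\end{pmatrix}\tag{2.8}
$$

for $j=0$. Then (2.8) holds for all $j$. Indeed, three entries are propagated by the identities

$$
V_jU_j=K^a_j+\frac{p_{j-1}^2-a^2}{P_{j-1}}K^b_{j-1}=K^b_j+\frac{p_{j-1}^2-b^2}{P_{j-1}}K^a_{j-1},
$$

and the fourth by $\det\mathcal G_j=Z_j^2\delta^2/4$.

We call the data *positive* if they are monotone and $G(i,j)>0$ for all $i,j$. This does not depend on $U_0$, since $U_0\to tU_0$ multiplies $G(i,j)$ by $t^{((-1)^i+(-1)^j)/2}$. A solution is *positive* if its restriction to some staircase is positive.

**Lemma 2.** *(i) If $\delta^2\le0$, all monotone data are positive.*

*(ii) If in Lemma 1 we have $\phi(s)\cdot\chi(s')>0$ for all sites $s,s'$, then $u$ is monotone on every edge and positive on every staircase, with kernel $\phi(s_i)\cdot\chi(s_j)$.*

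*Proof.* (i) Write $G(i,j)=\phi_i\cdot\chi_j$ with vector solutions of (2.7), where $\phi_0,\phi_1$ is the standard basis. Then $\det(\phi_j,\phi_{j+1})>0$ and $\det(\chi_j,\chi_{j+1})\le0$ for all $j$.

Suppose that $G(i,j)>0$ for $|i-j|\le d$, which is true for $d=1$, and let $j=i+d$. The vectors $\phi_i,\dots,\phi_j$ turn anticlockwise inside the half-plane $\phi\cdot\chi_i>0$, so $\det(\phi_i,\phi_j)>0$. Therefore

$$
G(i,j)G(j,j+1)-G(i,j+1)G(j,j)=\det(\phi_i,\phi_j)\det(\chi_j,\chi_{j+1})\le0,
$$

and $G(i,j+1)>0$. Exchanging the roles of the two arguments gives $G(j+1,i)>0$.

(ii) Monotonicity follows from (2.5). Along any staircase, (2.3) implies a recurrence of the form (2.7) with coefficients independent of $\lambda$. By (2.5), $\phi(s_i)\cdot\chi(s_j)$ satisfies (2.8), and the lower left entry identifies these coefficients with the $V_j$. ∎

## 3. Soliton solutions and Weyl functions

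### 3.1 Regular $N$-soliton solutions

The tau-function of [4] is

$$
F=\sum_{J\subseteq\{1,\dots,N\}}\ \prod_{j\in J}\rho_j\Big(\frac{p+k_j}{p-k_j}\Big)^n\Big(\frac{q+k_j}{q-k_j}\Big)^m\prod_{\substack{i,j\in J\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2 .
$$

We write $F[k]$ for the result of replacing each $\rho_j$ by $\rho_j(k-k_j)/(k+k_j)$, and $F[k,k']$ for two such replacements. With $e(k)=(p+k)^n(q+k)^m$, the $N$-soliton solution of [4] reads

$$
u=\sum_{\epsilon,\epsilon'=\pm}\frac{c_{\epsilon\epsilon'}}{\epsilon a+\epsilon'b}\,\frac{e(\epsilon a)\,e(\epsilon'b)}{P^nQ^m}\,\frac{F[\epsilon a,\epsilon'b]}{F},\qquad \delta^2=16ab\det c.\tag{3.1}
$$

We call it *regular* if the $k_j$ are distinct, $0<k_j<a$, $\rho_j>0$, and $c$ is a non-zero matrix with non-negative entries.

The function $F$ satisfies the Hirota–Miwa equation [4, 19]

$$
(z_1-z_2)F_{12}F_3+(z_2-z_3)F_{23}F_1+(z_3-z_1)F_{31}F_2=0,
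$$

where the index $i$ denotes the shift $\rho_j\to\rho_j(z_i+k_j)/(z_i-k_j)$. Put $\omega(k)=e(k)F[k]/F$. The choices $(z_1,z_2,z_3)=(p,\pm q,-k)$ show that $\omega$ solves (2.3) with $\lambda=k^2$ and $V=(p+q)\tilde F\hat F/(F\hat{\tilde F})$. The choice $(p,-k,-k')$ gives

$$
\tilde\omega(k)\omega(k')-\omega(k)\tilde\omega(k')=(k-k')\,e(k)e(k')\,F[k,k']/F.\tag{3.2}
$$

Thus (3.1) is the case $\phi(s)\cdot\chi(s')=\sum c_{\epsilon\epsilon'}\,\omega(s;\epsilon a)\,\omega(s';\epsilon'b)$ of Lemma 1. For a regular solution $\omega(\pm a)$ and $\omega(\pm b)$ are positive, so by Lemma 2 every regular soliton solution is positive.

### 3.2 Weyl pairs

Let $\mathcal P$ be the class of functions $f$ that are holomorphic in $\mathbb C\setminus(-\infty,a^2]$, are real on $(a^2,\infty)$, satisfy $\operatorname{Im}f\ge0$ for $\operatorname{Im}\lambda>0$, and have a finite limit $f(a^2)$ as $\lambda\downarrow a^2$. They are non-decreasing on $[a^2,\infty)$. We need three standard facts, recalled in Appendix A.1. In each of them $\mu>a^2$.

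- **(P1)** If $f\in\mathcal P$ and $f(a^2)>0$, then $(\lambda-\mu)/f\in\mathcal P$.
- **(P2)** If $f\in\mathcal P$ is not constant, then $(\lambda-\mu)/(f(\lambda)-f(\mu))$ lies in $\mathcal P$ and is positive at $a^2$.
- **(P3)** A sequence in $\mathcal P$ that is non-negative at $a^2$ and bounded at $\mu$ has a subsequence converging locally uniformly to an element of $\mathcal P$.

A *Weyl pair* consists of two non-rational functions $M^+,M^-$ with

$$
M^+\in\mathcal P,\qquad -M^-\in\mathcal P,\qquad M^+(a^2)\ge M^-(a^2).
$$

Then $\Delta=M^+-M^-$ is positive for $\lambda>a^2$. The simplest example is $M^\pm=\pm\sqrt\lambda$.

For $\mu\in\{p^2,q^2\}$ we define the *forward step* $M\to M'$ and its inverse by

$$
M'^{\pm}=d-\frac{\mu-\lambda}{d+M^\pm},\qquad M^\pm=-d+\frac{\mu-\lambda}{d-M'^\pm},\qquad d=-M^-(\mu)=M'^+(\mu).\tag{3.3}
$$

Both maps take Weyl pairs to Weyl pairs. In the forward direction, apply (P1) to $d+M^+$ and (P2) to $-M^-$. The inequality at $a^2$ is preserved because

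$$
d+M^+\ge d+M^->0\quad\text{on }[a^2,b^2].\tag{3.4}
$$

In the backward direction, apply (P2) to $M'^+$ and (P1) to $d-M'^-$, and use $d-M'^-\ge d-M'^+>0$ at $a^2$.

### 3.3 The wave function

Fix a Weyl pair. Consider pairs $\varphi=(X,Y)$ of real rational functions of $\lambda$ with no finite poles other than $p^2,q^2$, and put $\varphi^\pm=X+YM^\pm$. The *weight* of $\varphi$ is $\max(2\deg X,\,2\deg Y+1)$. We call $\varphi$ *monic* if the component attaining the maximum has leading coefficient $1$.

Let $\Lambda_{nm}$ be the space of those $\varphi$ for which $\varphi^+$ is holomorphic at $p^2$ and $q^2$, while $\varphi^-$ has order at least $n$ at $p^2$ and at least $m$ at $q^2$. Poles count as negative orders.

**Lemma 3.** *The space $\Lambda_{nm}$ has no non-zero element of weight less than $n+m$, and exactly one monic element $\psi=\psi_{nm}$ of weight $n+m$. The functions $\psi^\pm$ are positive on $[a^2,b^2]$ and solve (2.3) with a common potential $V>0$.*

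*Proof.* Walk from the origin to $(n,m)$ along any lattice path, applying (3.3) or its inverse on each edge. Start with $\psi=(1,0)$ and $\eta=(0,1)$. Transform them on a forward step by

$$
\psi'=d\psi+\eta,\qquad \eta'=d\psi'-(\mu-\lambda)\psi,
$$

and on a backward step by the inverse formulae $\psi=(\eta'-d\psi')/(\lambda-\mu)$, $\eta=\psi'-d\psi$.

By induction, the following hold at each site of the path:

- $\eta^\pm/\psi^\pm$ is the current Weyl pair;
- $\psi$ and $\eta$ are monic, of weights $n+m$ and $n+m+1$;
- $\det(\psi,\eta)=(p^2-\lambda)^n(q^2-\lambda)^m$;
- $\psi,\eta\in\Lambda_{nm}$.

For the last point, note that a forward step multiplies $\psi^\pm$ by $d+M^\pm$, and $d+M^-$ vanishes at $\mu$. A backward step multiplies by $(M'^\pm-d)/(\lambda-\mu)$, which is holomorphic at $\mu$ for the upper sign. Positivity follows from (3.4).

For $\varphi_1,\varphi_2\in\Lambda_{nm}$, the rational function

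$$
\det(\varphi_1,\varphi_2)=(\varphi_1^-\varphi_2^+-\varphi_1^+\varphi_2^-)/\Delta
$$

has order at least $n$ at $p^2$ and at least $m$ at $q^2$, and no other finite poles. It is therefore zero or of degree at least $n+m$. On the other hand, its degree is at most $(w_1+w_2-1)/2$, where $w_1,w_2$ are the weights. So if $\varphi\in\Lambda_{nm}$ has weight less than $n+m$, then $\det(\varphi,\psi)=\det(\varphi,\eta)=0$, and $\varphi=0$. This proves uniqueness. In particular $\psi$ does not depend on the path.

The pair $\hat{\tilde\psi}+(p^2-\lambda)\psi$ lies in $\Lambda_{n+1,m}$ and has weight at most $n+m+1$. It is therefore a constant multiple $V\tilde\psi$. In the same way $\hat{\tilde\psi}+(q^2-\lambda)\psi=V'\hat\psi$. Subtracting and comparing the terms of weight $n+m+1$ gives $V=V'$. Evaluation of $\psi^+$ at $a^2$ gives $V>0$. ∎

Along a staircase, let $M_j^\pm$ and $d_j$ be the successive Weyl pairs and constants in (3.3). The ratios

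$$
r_j^\pm=\psi^\pm(s_{j+1})/\psi^\pm(s_j)=d_j+M_j^\pm
$$

satisfy the Riccati form of (2.7),

$$
r_j=V_j-\frac{p_{j-1}^2-\lambda}{r_{j-1}},\tag{3.5}
$$

with $V_j=d_{j-1}+d_j$. The functions $r_j^+$ and $g_j=(p_j^2-\lambda)/r_j^-$ lie in $\mathcal P$ and are positive on $[a^2,\infty)$. In terms of $g_j$, (3.5) becomes

$$
g_{j-1}=V_j-r_j^-=V_j-\frac{p_j^2-\lambda}{g_j}.\tag{3.6}
$$

## 4. The general positive solution in determinant form

We now state the main result. Given a Weyl pair, let

$$
(f_0^\pm,f_1^\pm,f_2^\pm,f_3^\pm,f_4^\pm,\dots)=(1,\ M^\pm,\ \lambda,\ \lambda M^\pm,\ \lambda^2,\dots),
$$

and put $\ell=|n|+|m|$. Let $D_{nm}$ be the $\ell\times\ell$ determinant whose columns are labelled by $j=0,\dots,\ell-1$ and whose rows are

$$
\partial_\lambda^i f_j^{-\operatorname{sgn}n}(p^2)\quad(0\le i<|n|),\qquad \partial_\lambda^i f_j^{-\operatorname{sgn}m}(q^2)\quad(0\le i<|m|),
$$

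with $D_{00}=1$. Let $D_{nm}^{\epsilon\epsilon'}$ be the determinant with columns $j=0,\dots,\ell+1$, the same rows, and the two further rows $f_j^\epsilon(a^2)$ and $f_j^{\epsilon'}(b^2)$. Consider

$$
u_{nm}=\frac{1}{(b^2-a^2)P^{|n|}Q^{|m|}}\sum_{\epsilon,\epsilon'=\pm}c_{\epsilon\epsilon'}\frac{D^{\epsilon\epsilon'}_{nm}}{D_{nm}},\tag{4.1}
$$

where the coefficients are subject to

$$
4\,\Delta(a^2)\,\Delta(b^2)\,(c_{++}c_{--}-c_{+-}c_{-+})=\delta^2.\tag{4.2}
$$

For $M^\pm=\pm\sqrt\lambda$ the determinants are of Vandermonde type, and (4.1) is the background solution, that is, (3.1) with $N=0$.

**Theorem 1.**

*(i) Let $M^\pm$ be a Weyl pair and $c$ a non-zero matrix with non-negative entries satisfying (4.2). Then $D_{nm}$ never vanishes, and (4.1) solves Q3 on $\mathbb Z^2$. This solution is monotone on every edge and positive on every staircase.*

*(ii) Any positive data on a staircase extend to exactly one solution on $\mathbb Z^2$, and this solution is of the form (i).*

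*(iii) For $\delta\ne0$, the solution determines $(M^\pm,c)$ up to the transformations $(M^\pm,c)\to(tM^\pm+\kappa,\ c/t)$ with $t>0$, $\kappa\in\mathbb R$.*

By Lemma 2, for $\delta^2<0$ formula (4.1) therefore gives precisely the real solutions satisfying (2.6), and it is enough to impose (2.6) on one staircase.

### 4.1 Proof of (i)

Apply Lemma 1 with

$$
\phi(s)\cdot\chi(s')=\sum_{\epsilon,\epsilon'}c_{\epsilon\epsilon'}\,\psi^\epsilon(s;a^2)\,\psi^{\epsilon'}(s';b^2).\tag{4.3}
$$

This is positive by Lemma 3, so Lemma 2(ii) applies. At the origin $\psi^\pm=1$ and $\tilde\psi^\pm=d+M^\pm$, so the last relation in (2.4) is (4.2).

It remains to identify (2.4) with (4.1). Let

$$
\Pi=(\lambda-p^2)^{\max(-n,0)}(\lambda-q^2)^{\max(-m,0)}.
$$

Since $\Delta\neq0$ at $p^2$ and $q^2$, multiplication by $\Pi$ maps $\Lambda_{nm}$ onto the polynomial pairs annihilated by the $\ell$ rows of $D_{nm}$. It raises weights by $\ell-n-m$. Hence Lemma 3 gives $D_{nm}\ne0$.

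The pairs $\Pi\psi$ and $\Pi\eta$ are monic of weights $\ell$ and $\ell+1$. We may therefore use them in place of $f_\ell$ and $f_{\ell+1}$ in the last two columns of $D^{\epsilon\epsilon'}_{nm}$, obtaining

$$
\frac{D^{\epsilon\epsilon'}_{nm}}{D_{nm}}=\Pi(a^2)\Pi(b^2)\big[\psi^\epsilon(a^2)\eta^{\epsilon'}(b^2)-\eta^\epsilon(a^2)\psi^{\epsilon'}(b^2)\big].
$$

In the bracket, $\eta$ can be replaced by $\tilde\psi=d\psi+\eta$. Since $\Pi(a^2)\Pi(b^2)P^nQ^m=P^{|n|}Q^{|m|}$, this gives (4.1).

### 4.2 Proof of (ii)

We first construct the Weyl pair from the coefficients $V_j$ of the data. In what follows, $y$ denotes any positive solution of (2.7) with $\lambda=a^2$ or $\lambda=b^2$. Such solutions exist, namely $G(\cdot,0)$ and $G(0,\cdot)$.

Let $r^L_j$, $j\ge 1-L$, solve (3.5) with $r^L_{1-L}=V_{1-L}$. Let $g_j^L$, $j\le L-2$, solve (3.6) with $g^L_{L-2}=V_{L-1}$. At $\lambda=a^2$ and $\lambda=b^2$ we have

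$$
r_j^L>\frac{y_{j+1}}{y_j}>0,\qquad g_j^L>(p_j^2-\lambda)\frac{y_j}{y_{j+1}}>0.\tag{4.4}
$$

Indeed, by (2.7) these inequalities hold at the starting index. Both sides obey the same recursion, and each recursion is an increasing function of its positive argument.

By (P1), all $r_j^L$ and $g_j^L$ therefore lie in $\mathcal P$. Also $r_j^L(p_{j-1}^2)=g_{j-1}^L(p_j^2)=V_j$. By (P3) and a diagonal argument, along a subsequence $L\to\infty$ they converge for all $j$ to functions $r_j^+,g_j\in\mathcal P$ solving (3.5) and (3.6). The limits satisfy (4.4) with the first signs weakened to $\ge$. At the endpoint $a^2$ this uses the fact that the functions are non-decreasing.

Put $r_j^-=(p_j^2-\lambda)/g_j$. Then $-r_j^-\in\mathcal P$, the $r_j^-$ solve (3.5), and

$$
r_j^-\le y_{j+1}/y_j\le r_j^+\qquad\text{at }\lambda=a^2,\ b^2.\tag{4.5}
$$

None of these functions is rational. Suppose that $r_j^+=A/B$ with coprime polynomials. Then $\deg A\ge\deg B$, because $r_j^+$ is positive and non-decreasing. By (3.5),

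$$
r_{j-1}^+=\frac{B}{(A-V_jB)/(\lambda-p_{j-1}^2)},
$$

where the denominator is a polynomial. The sum of the degrees of numerator and denominator has thus decreased. Repeating this, we reach an index $i$ with $r_i^+\equiv V_i$, which contradicts (3.5). The same argument, with $j$ increasing, applies to $g_j$.

Define $d_j$ by $d_0=0$ and $d_{j-1}+d_j=V_j$. Then each $M_j^\pm=r_j^\pm-d_j$ is a Weyl pair. Because $r_j^-(p_j^2)=0$, equation (3.5) says that $M_{j+1}$ is the forward step of $M_j$. Hence the wave functions of $M^\pm=M_0^\pm$ solve (2.7) along the staircase with the given $V_j$.

Next we find $c$. By (4.5) with $j=0$, every positive solution $y$ is a non-negative combination of $\psi^+$ and $\psi^-$. Thus

$$
G(i,j)=\sum_\epsilon h_\epsilon(j)\,\psi^\epsilon(s_i;a^2),\qquad h_\epsilon\ge0.
$$

If $\Delta(a^2)>0$, each $h_\epsilon$ is a fixed linear combination of $G(0,\cdot)$ and $G(1,\cdot)$. If $\Delta(a^2)=0$, we take $h_+=G(0,\cdot)$ and $h_-=0$. In both cases $h_\epsilon$ solves (2.7) with $\lambda=b^2$.

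A non-negative solution of (2.7) that vanishes at one index also vanishes at the neighbouring indices. So $h_\epsilon$ is zero or positive, and it is a non-negative combination of $\psi^\pm(b^2)$. This expresses $G$ in the form (4.3) with a non-zero, non-negative matrix $c$. Taking the determinant of $\mathcal G_0$ gives (4.2).

The solution constructed from $(M^\pm,c)$ has the given $K_j^a$ and $K_j^b$, by (2.5) and (2.8). It therefore has the given values $u_j=(K_j^a-K_j^b)/(a^2-b^2)$. By the uniqueness property it is the only extension.

### 4.3 Proof of (iii)

The map $M^\pm\to tM^\pm+\kappa$ multiplies $D^{\epsilon\epsilon'}_{nm}/D_{nm}$ by $t$, so the stated transformations preserve $u$. We use them to arrange $U_0=1$ and $d_0=0$ on a fixed staircase. Then $u$ determines all $V_j$ and $\mathcal G_0$, and $M^\pm=r_0^\pm$.

Suppose two Weyl pairs, distinguished by a prime, give the same $V_j$. By (3.5) and (3.6),

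$$
r_j^+-r_j'^+=\frac{(p_{j-1}^2-\lambda)(r^+_{j-1}-r'^+_{j-1})}{r^+_{j-1}\,r'^+_{j-1}},\qquad r_j^--r_j'^-=\frac{(p_j^2-\lambda)(r^-_{j+1}-r'^-_{j+1})}{g_j\,g_j'} .
$$

The denominators do not vanish at $p^2$. Iterating, we see that $r_0^\pm-r_0'^\pm$ vanish to infinite order at $p^2$, so the two pairs coincide. Finally

$$
\mathcal G_0=\Psi(a^2)\,c\,\Psi(b^2)^T,\qquad \Psi=\begin{pmatrix}1&1\\M^+&M^-\end{pmatrix},\tag{4.6}
$$

and for $\delta\ne0$ both matrices $\Psi$ are invertible by (4.2). So $c$ is determined. ∎

## 5. $N$-soliton solutions on a rectangle

By an $n\times m$ rectangle, $n,m\ge1$, we mean a block of $nm$ elementary quadrilaterals.

**Theorem 2.** *Let $u$ be a positive solution of Q3, fix an $n\times m$ rectangle, and put*

$$
N=\Big\lfloor\frac{n+m-1}{2}\Big\rfloor .
$$

*For every sufficiently large $S$ there is a regular $N$-soliton solution (3.1), with the parameters (1.2), that equals $u$ at all vertices of the rectangle.*

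*If $n+m$ is even, then for almost all positive data on the rectangle no solution (3.1) with fewer solitons has this property, even if $S$ and the other parameters are allowed to be complex.*

We use the following description of solitons, proved in Appendix A.2.

**Lemma 4.** *Let*

$$
M(k)=k+\sum_{j=1}^N\frac{w_j}{t_j-k},
$$

*where $w_j>0$, the $t_j$ are real, $0<|t_1|<\dots<|t_N|<a$, and $M(a)>M(-a)$. Then $M^\pm=M(\pm\sqrt\lambda)$ is a Weyl pair, and the corresponding solutions in Theorem 1(i) are regular $N$-soliton solutions.*

### 5.1 Construction of the soliton solution

Positive solutions and regular solitons are both preserved by translations. After enlarging the rectangle by one column if necessary, we may therefore assume that its corners are $(0,0)$ and $(n,m)$, with $L=n+m=2N+2$. Choose a staircase with $s_L=(n,m)$. We shall only use that the data $u_0,\dots,u_L$ are monotone and that $G(i,j)>0$ for $0\le i,j\le L$.

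*The data as a rational function.* Take the functions $g_j^L\in\mathcal P$, $0\le j\le L-2$, from Section 4.2. Put $\bar r_j=(p_j^2-\lambda)/g_j^L$ and $\bar r_{L-1}=0$, so that $g_j^L=V_{j+1}-\bar r_{j+1}$.

The recursion (3.6) acts on the numerator and denominator of $g_j^L$ by

$$
(A,B)\to\big(V_jA+(\lambda-p_j^2)B,\ A\big).
$$

The leading coefficients stay positive. No common factor arises, because $g_j^L(p_j^2)>0$. Hence the degrees run through $(0,0),(1,0),(1,1),(2,1),\dots$ and reach $(N,N)$ at $g_0^L$. It follows that $h=-\bar r_0$ is a rational element of $\mathcal P$ with degrees $(N+1,N)$, so

$$
h(\lambda)=\gamma\Big(\lambda+\kappa+\sum_{j=1}^N\frac{\xi_j}{\nu_j-\lambda}\Big),\tag{5.1}
$$

with $\gamma,\xi_j>0$ and distinct $\nu_j<a^2$.

*Deformation to a soliton.* For parameters $(\gamma,\kappa,\xi_j,\nu_j)$ close to those in (5.1), and for large $S$, take $M(k)$ as in Lemma 4 with $t_j=-\sqrt{\nu_j+S}$ and $w_j=\xi_j/(4S)$. Define

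$$
M_S^\pm(\lambda)=\gamma\Big(2\sqrt S\,M\big(\pm\sqrt{\lambda+S}\big)+2S-\kappa\Big).
$$

Then $M_S^+=4\gamma S+O(1)$ for bounded $\lambda\ge a^2$, and

$$
-M_S^-=\gamma\bigg(\frac{2\lambda}{1+\sqrt{1+\lambda/S}}+\kappa+\sum_j\frac{\xi_j}{\nu_j-\lambda}\cdot\frac{\sqrt{1+\nu_j/S}+\sqrt{1+\lambda/S}}{2}\bigg).
$$

The last expression is analytic in $1/S$ and has the form (5.1) at $1/S=0$.

We require $M_S^--\bar r_0$ to vanish to order $n$ at $p^2$ and to order $m$ at $q^2$. These are $2N+2$ equations for $2N+2$ parameters, and the original parameters solve them at $1/S=0$.

The linearised system is non-singular there. A first variation of (5.1) is a polynomial of degree at most $2N+1$ divided by $\prod_j(\lambda-\nu_j)^2$, so it is zero if it has $2N+2$ zeros. The functions $\lambda$, $1$, $(\nu_j-\lambda)^{-1}$, $(\nu_j-\lambda)^{-2}$ are independent and $\gamma\xi_j\neq0$, so all variations of the parameters then vanish.

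By the implicit function theorem the equations have a real solution for all large $S$, and it tends to the original parameters. For large $S$ the hypotheses of Lemma 4 hold with the parameters (1.2). Hence $M_S^\pm$ is a Weyl pair.

*Matching the potential.* Let $r_j^-,g_j,V_j'$ be the quantities of Section 3.3 for $M_S^\pm$. We have $d_0=0$ and $r_0^-=M_S^-$, since $\bar r_0(p_0^2)=0$.

Suppose that $r_j^--\bar r_j$ is divisible by $\prod_{i=j}^{L-1}(p_i^2-\lambda)$ near $p^2$ and $q^2$, which is true for $j=0$. If $j\le L-2$, then $g_j-g_j^L$ is divisible by $\prod_{i=j+1}^{L-1}(p_i^2-\lambda)$. Evaluating (3.6) at $p_{j+1}^2$ gives $V'_{j+1}=V_{j+1}$, and then $r^-_{j+1}-\bar r_{j+1}=g_j^L-g_j$. By induction, $V_j'=V_j$ for $1\le j\le L-1$.

*Positivity of the coefficients.* Define $c$ by (4.6), using $M^\pm_S$ and the given $\mathcal G_0$. Then (4.2) holds. Up to positive factors, the two rows of $\Psi^{-1}$ act on a solution $y$ of (2.7) as

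$$
y_1-M_S^-y_0\qquad\text{and}\qquad y_0-y_1/M_S^+ .
$$

As $S\to\infty$ these tend to $y_1-\bar r_0y_0$ and $y_0$. By (2.7),

$$
y_{j+2}-\bar r_{j+1}y_{j+1}=g_j^L\,(y_{j+1}-\bar r_jy_j),
$$

so $y_1-\bar r_0y_0$ is a positive multiple of $y_L$. After multiplication by positive factors, the four entries of $c$ therefore converge to

$$
G(L,L),\quad G(L,0),\quad G(0,L),\quad G(0,0).
$$

These numbers are positive, so all entries of $c$ are positive for large $S$.

The solution (4.1) built from $(M_S^\pm,c)$ has the same $\mathcal G_0$ and the same $V_1,\dots,V_{L-1}$ as $u$. Its kernel thus agrees with $G(i,j)$ for $0\le i,j\le L$. By (2.8) it agrees with $u$ at $s_0,\dots,s_L$, and by the uniqueness property it agrees with $u$ on the rectangle.

The construction of Sections 3.3 and 4 is invariant under translation of $\lambda$, and under the transformations in Theorem 1(iii). By Lemma 4, this solution is a regular $N$-soliton solution with the parameters (1.2).

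### 5.2 The number of solitons

Let $n+m=2N+2$. The conditions on $u_0,\dots,u_L$ used above are open. They are satisfied by a regular background solution, and by Section 5.1 they characterise the restrictions of positive solutions. The positive data on the rectangle are thus parametrised by a non-empty open subset of $\mathbb R^{2N+3}$.

Solutions (3.1) with at most $N-1$ solitons depend algebraically on $2(N-1)$ parameters $k_j,\rho_j$, on three free entries of $c$, and on $S$. A common rescaling of $a,b,p,q,k_j$ gives nothing new. These are $2N+2$ parameters in all, so the resulting values $(u_0,\dots,u_L)$ lie in a proper algebraic subset of $\mathbb C^{2N+3}$. The real points of such a subset have measure zero. This completes the proof of Theorem 2. ∎

## 6. Conclusions

The four-term structure found in [4] for solitons belongs to every positive solution of Q3. The finitely many soliton parameters are replaced by two Weyl functions, and the quadratic constraint on the coefficients becomes (4.2). This solves the initial value problem for all positive staircase data, with no decay assumption. Conversely, no finite set of values distinguishes a positive solution from a regular soliton solution. On an $n\times n$ square, $n-1$ solitons always suffice and are almost always necessary.

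The sign condition is essential to our method, so the results complement those of [11, 12] for decaying data without such a condition. For $\delta^2\le0$ positivity is the same as monotonicity. For $\delta^2>0$ we have assumed positivity of the whole kernel, and we do not know whether it follows from monotonicity on all of $\mathbb Z^2$. For odd $n+m$ we have not decided whether the number of solitons in Theorem 2 can be lowered by one.

## Appendix: Pick functions and the Hirota form

### A.1 Properties of the class $\mathcal P$

Put $z=\lambda-a^2$. Up to additive constants, the elements of $\mathcal P$ are the complete Bernstein functions of $z$. By [20, Theorem 6.2] they are the functions

$$
f=f(a^2)+\gamma z+\int_{(0,\infty)}\frac{z}{z+v}\,d\sigma(v),\qquad \gamma\ge0,\quad \sigma\ge0,\quad\int\frac{d\sigma(v)}{1+v}<\infty .
$$

Let $z_0=\mu-a^2>0$.

If $f(a^2)>0$ and $\operatorname{Im}z>0$, then $f\neq0$ and $0\le\arg f\le\arg z$. Hence $z/f$ and $-z_0/f$ both have non-negative imaginary part, which gives (P1).

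For (P2), note that

$$
\frac{f(\lambda)-f(\mu)}{\lambda-\mu}=\gamma+\int\frac{v\,d\sigma(v)}{(z+v)(z_0+v)} .
$$

For non-constant $f$, this is finite and positive for $z\ge0$. For $\operatorname{Im}z>0$ it is non-zero and has non-positive imaginary part.

For (P3), on compact subsets of the cut plane we have $|z/(z+v)|\le Cz_0/(z_0+v)$ uniformly in $v$. Hence $|f|\le C'f(\mu)$ there, and Montel's theorem applies. The limit is non-negative and non-decreasing on $(a^2,\infty)$, so it has a finite limit at $a^2$.

### A.2 Proof of Lemma 4

The function $M$ preserves the upper and lower half-planes and is not even. Together with the hypotheses, this shows that $M(\pm\sqrt\lambda)$ is a Weyl pair. We have

$$
M(k)-M(-k)=2k\Big(1+\sum_j\frac{w_j}{t_j^2-k^2}\Big)=2k\prod_j\frac{k^2-k_j^2}{k^2-t_j^2},\tag{A.1}
$$

where $|t_1|<k_1<|t_2|<\dots<|t_N|<k_N$. The assumption $M(a)>M(-a)$ gives $k_N<a$.

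Put $T(k)=\prod_j(k-t_j)$, and define $\rho_i$ by

$$
\frac{T(-k_i)}{T(k_i)}=-\rho_i\prod_{j\ne i}\frac{k_j-k_i}{k_j+k_i}.\tag{A.2}
$$

The left side has sign $(-1)^i$ and the product has sign $(-1)^{i-1}$. Hence $\rho_i>0$.

With these $k_j$ and $\rho_j$, the function $R(k)=\prod_j(k+k_j)\,F[k]/F$ is a monic polynomial of degree $N$. In the sum defining $F[k]$, only subsets $J\not\ni i$ contribute to $R(k_i)$, and only subsets $J\cup\{i\}$ contribute to $R(-k_i)$. Comparing the corresponding terms gives

$$
e(-k_i)R(-k_i)=-\rho_i\prod_{j\ne i}\frac{k_j-k_i}{k_j+k_i}\;e(k_i)R(k_i).
$$

By (A.2), the function $\Phi=eR/T$ therefore satisfies $\Phi(k_i)=\Phi(-k_i)$. By (A.1), so does $M$.

Write $\Phi(k)=X(k^2)+Y(k^2)M(k)$, with

$$
X=\frac{\Phi(-k)M(k)-\Phi(k)M(-k)}{M(k)-M(-k)},\qquad Y=\frac{\Phi(k)-\Phi(-k)}{M(k)-M(-k)} .
$$

The numerators vanish at $0$ and at $\pm k_j$, and they have at most simple poles at $\pm t_j$. By (A.1), $X$ and $Y$ have no finite poles other than $p^2,q^2$. The factor $e(k)$ shows that $(X,Y)\in\Lambda_{nm}$. Since $\Phi\sim k^{n+m}$ and $M\sim k$ at infinity, the pair is monic of weight $n+m$.

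Lemma 3 now gives $\psi^\pm_{nm}=\Phi(\pm\sqrt\lambda)$. At $n=m=0$ this says that $R=T$, and hence

$$
\psi_{nm}^\pm(\lambda)=\frac{\omega_{nm}(\pm\sqrt\lambda)}{\omega_{00}(\pm\sqrt\lambda)} .
$$

The denominators are positive at $\lambda=a^2,b^2$ and can be absorbed into $c$. By (3.2), the solution defined by (2.4) and (4.3) then takes the form (3.1). The constraint in (3.1) follows from (2.4) and from (3.2) with $k'=-k$, since $F[k,-k]=F$. ∎

## References

1. R. Hirota, Nonlinear partial difference equations I, *J. Phys. Soc. Japan* **43** (1977) 1424.
2. F. W. Nijhoff, G. R. W. Quispel and H. W. Capel, Direct linearization of nonlinear difference-difference equations, *Phys. Lett. A* **97** (1983) 125.
3. V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* **233** (2003) 513.
4. J. Atkinson, J. Hietarinta and F. Nijhoff, Soliton solutions for Q3, *J. Phys. A* **41** (2008) 142001; arXiv:0801.0806.
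5. F. Nijhoff, J. Atkinson and J. Hietarinta, Soliton solutions for ABS lattice equations: I. Cauchy matrix approach, *J. Phys. A* **42** (2009) 404005.
6. J. Hietarinta and D.-j. Zhang, Soliton solutions for ABS lattice equations: II. Casoratians and bilinearization, *J. Phys. A* **42** (2009) 404006.
7. F. W. Nijhoff and J. Atkinson, Elliptic solutions of ABS lattice equations, arXiv:0911.0461.
8. J. Atkinson and F. Nijhoff, A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, *Commun. Math. Phys.* **299** (2010) 283.
9. D.-j. Zhang and S.-l. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach, *Stud. Appl. Math.* **131** (2013) 72.
10. S.-l. Zhao and D.-j. Zhang, Rational solutions to the ABS list: degenerating approach, arXiv:1703.05669.
11. S. Butler, Multidimensional inverse scattering of integrable lattice equations, arXiv:1201.4626.
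12. S. Butler, A discrete inverse scattering transform for Q3$_\delta$, arXiv:1210.1869.
13. P. Sun, C. Zhang and F. Nijhoff, On consistency around a $3\times3\times3$ cube and Q3 analogue of the lattice Boussinesq equation, arXiv:2601.05565.
14. V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What is Integrability?* (Springer, 1991).
15. S. Kotani, KdV flow on generalized reflectionless potentials, *J. Math. Phys. Anal. Geom.* **4** (2008) 490.
16. S. Kotani, Construction of KdV flow I. Tau function via Weyl function, arXiv:1803.03056.
17. I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* **32**:6 (1977) 185.
18. D. A. Croydon, M. Sasada and S. Tsujimoto, Bi-infinite solutions for KdV- and Toda-type discrete integrable systems based on path encodings, arXiv:2011.00690.
19. T. Miwa, On Hirota's difference equations, *Proc. Japan Acad. A* **58** (1982) 9.
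20. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd edn (De Gruyter, 2012).
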